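\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\xx}{\mathscr{X}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kl}{\mathfrak{l}}
\newcommand{\ku}{\mathfrak{u}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\bq}{\mathbf{Q}}
\newcommand{\br}{\mathbf{R}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gm}{\mathbb{G}_m}
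\newcommand{\mot}{\mathsf{M}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\ep}{\epsilon}
\newcommand{\ec}{\mathrm{Ec}}
\newcommand{\gl}{\mathrm{GL}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\spe}{sp}

\title[Splitting the Arthur--Kottwitz reduction]{Splitting the Arthur--Kottwitz reduction\\ of affine Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Z.~Chen attached to an affine Springer fiber $\xx_\gamma$ a projective fundamental domain $F_\gamma$. Assuming purity for all proper Levi subgroups, he proved that $\xx_\gamma$ is pure if and only if $F_\gamma$ is. We show that the stratification behind this theorem always splits in Voevodsky's category of motives. This holds for every reductive group, in every characteristic, and without any purity hypothesis. The homology of $F_\gamma$ is therefore a direct summand of that of $\xx_\gamma$ and generates it under translation, and Chen's equivalence holds unconditionally in each degree. We also express the motives of $\xx_\gamma$, of $F_\gamma$ and of a large class of convex truncations through finitely many motives, one for each Levi subgroup.
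\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of exponential characteristic $p$, and put $F=k(\!(\ep)\!)$ and $\co=k[\![\ep]\!]$. Let $G$ be a connected reductive group over $k$, with Lie algebra $\kg$ and affine Grassmannian $\xx=G(F)/G(\co)$. No condition is imposed on $p$. Let $\gamma\in\kg(F)$ be regular semisimple, in the sense that $\gamma$ lies in the Lie algebra of a maximal torus $T\subset G_F$ and no root of $T$ vanishes on it. We assume that the affine Springer fiber of Kazhdan and Lusztig \cite{kl},
$$
\xx_\gamma=\{gG(\co)\in\xx\mid \Ad(g^{-1})\gamma\in\kg(\co)\},
$$
is not empty. Goresky, Kottwitz and MacPherson conjectured that its homology is pure \cite{gkm1}, and proved this for equivalued $\gamma$ \cite{gkm2}. Chaudouard and Laumon \cite{cl} stated a variant for truncated fibers.

In general $\xx_\gamma$ is not of finite type. Chen \cite{chen} cut out a projective piece of it as follows. Let $M_0$ be the Levi subgroup in which $T$ is elliptic. Each point $x$ of the neutral component $\xx^0$ of $\xx$ has a moment polytope $\ec(x)$. It lies in a real vector space $\ka^G=\ka^G_{M_0}$ and has vertices in a lattice $\Lambda^G$. The polytopes of the regular points of $\xx_\gamma^0=\xx_\gamma\cap\xx^0$ are the lattice translates of an explicit zonotope $Z$, recalled in \S\ref{domain}. The \emph{fundamental domain} is
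$$
F_\gamma=\{x\in\xx^0_\gamma\mid \ec(x)\subset Z\}.
$$
For $\lambda\in\Lambda^G$, replacing $Z$ by $Z+\lambda$ gives a $T(F)$-translate of $F_\gamma$, written $\lambda F_\gamma$.

The main theorem of \cite{chen}, proved there under a restriction on the characteristic, is the following. \emph{If $F^L_\gamma$ is pure for every proper Levi subgroup $L\supset M_0$, then $\xx_\gamma$ is pure if and only if $F_\gamma$ is.} The proof uses the Arthur--Kottwitz reduction, which stratifies the complement of $F_\gamma$ by affine bundles over truncated fibers for Levi subgroups. The hypothesis makes the boundary maps vanish for reasons of weight.

We show that the reduction splits for a geometric reason, whether or not anything is pure. Write $\mot(V)$ for the motive of an ind-variety $V$ in Voevodsky's category $\mathrm{DM}(k,\bz[1/p])$, and $\tw d$ for the twist $(d)[2d]$. Let $\ell$ be a prime different from $p$.

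\begin{thm}\label{main1}
The inclusions induce a split monomorphism and a split epimorphism
$$
\mot(F_\gamma)\longrightarrow\mot(\xx_\gamma^0),\qquad
\bigoplus_{\lambda\in\Lambda^G}\mot(\lambda F_\gamma)\longrightarrow\mot(\xx^0_\gamma).
$$
In particular the following hold for each integer $i$.
\begin{enumerate}
\item $H_i(F_\gamma,\bz_\ell)$ is a direct summand of $H_i(\xx_\gamma,\bz_\ell)$ and generates it under $T(F)$. One of these groups is torsion free if and only if the other is.
\item The same weights occur in $H_i(F_\gamma,\bq_\ell)$ and in $H_i(\xx_\gamma,\bq_\ell)$. One of these groups is pure if and only if the other is.
\end{enumerate}
\end{thm}

The theorem applies equally to Chow groups with $p$ inverted and, over $\mathbf C$, to integral singular homology.

We can also identify the complementary summand. For any closed convex set $\Omega\subset\ka^G$ put
$$
\xx_\gamma[\Omega]=\{x\in\xx_\gamma^0\mid\ec(x)\subset Z+\Omega\}.
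$$
Thus $\xx_\gamma[0]=F_\gamma$ and $\xx_\gamma[\ka^G]=\xx_\gamma^0$. A Levi subgroup $L\supset M_0$ determines a subspace $\ka^L\subset\ka^G$. We call the affine subspaces $\lambda+\ka^L$, $\lambda\in\Lambda^G$, the \emph{$L$-flats}. A point $\xi$ is \emph{generic} if the only flat containing it is $\ka^G$. For generic $\xi$ we call $C_\gamma=\xx_\gamma[\xi]$ a \emph{core}. Cores $C^L_\gamma\subset\xx^L_\gamma$ are defined in the same way. Put $d_L=\frac12\val\det(\ad\gamma\mid\kg/\kl)$.

\begin{thm}\label{main2}
Up to isomorphism, $\mot(C^L_\gamma)$ does not depend on the generic point used to define it. Let $\Omega\subset\Omega'\subset\ka^G$ be convex sets, with $\Omega$ compact (possibly empty) and $\Omega'$ closed. Let $n_L\le\infty$ be the number of $L$-flats which meet $\Omega'$ but not $\Omega$. Then the map induced by the inclusion extends to an isomorphism
$$
\mot(\xx_\gamma[\Omega])\oplus\bigoplus_{L\supset M_0}\mot(C_\gamma^L)\tw{d_L}^{\oplus n_L}\ \xrightarrow{\ \sim\ }\ \mot(\xx_\gamma[\Omega']).
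$$
In particular
$$
\mot(F_\gamma)\cong\bigoplus_{L\supset M_0}\mot(C^L_\gamma)\tw{d_L},\qquad
\mot(\xx^0_\gamma)\cong\bigoplus_{L\supset M_0}\ \bigoplus_{L\text{-flats}}\mot(C^L_\gamma)\tw{d_L}.
$$
\end{thm}

\begin{cor}\label{purity}
The following are equivalent:
\begin{enumerate}
\item $\xx_\gamma$ is pure;
\item $F_\gamma$ is pure;
\item $C_\gamma^L$ is pure for all $L\supset M_0$;
\item $\xx^L_\gamma[\Omega]$ is pure for all $L\supset M_0$ and all closed convex $\Omega\subset\ka^L$.
\end{enumerate}
If $\val\alpha(\gamma)>0$ for every root $\alpha$, they are also equivalent to the purity of any single $\xx_\gamma[\Omega]$ with $\Omega\neq\emptyset$, for instance of a core.
\end{cor}

The polytopes $Z+\Omega$ include those of all orthogonal families whose edges are at least as long as the corresponding edges of $Z$. So they include the regular truncations of \cite{chen} and the sufficiently regular ones of \cite{cl}. Some condition on the truncation is necessary, see Example \ref{sharp}.

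Two earlier results on this circle of questions need no purity hypothesis. Bezrukavnikov and Varshavsky \cite{bv} work with group elements in the affine flag variety. They show that the homology of the truncation by sufficiently regular Schubert varieties injects into that of the whole fiber. Their truncations have to be large, so the result does not reach the fundamental domain. For $\gl_d$ in zero or large characteristic, Chen \cite{chen2} uses Ng\^o's method to write $H_*(\xx^0_\gamma,\bq_\ell)$ as a main term plus terms from Levi subgroups. His main term is the space of lattice invariants, and he points out that it is not the homology of $F_\gamma$.

The key step is Proposition \ref{lift}. We deform $\gamma$ to $\gamma+s\zeta$ with $\zeta$ central in $\kl$. This leaves $\xx^L_\gamma$ unchanged but moves zeros of $\det(\ad\gamma\mid\kg/\kl)$ away from the origin. In the Beilinson--Drinfeld Grassmannian a stratum then acquires a compactification which is a product. There the splitting is easy, and we specialize it. The specialization stays inside the required polytope by semicontinuity. The idea of specializing attracting sets from a deformation is borrowed from the stable envelopes of Maulik and Okounkov \cite{mo}. Generic translates of a zonotope play a similar role in the windows of Halpern-Leistner and Sam \cite{hls}.

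We make no claim about the purity conjecture itself. As in \cite{chen}, we treat only the affine Grassmannian. The isomorphisms of Theorem \ref{main2} depend on choices and are not claimed to commute with translations.

\subsection*{Notations}

Fix a maximal torus $A\subset G$. After conjugating $\gamma$, the maximal split subtorus of $T$ lies in $A_F$, and $M_0$ is its centralizer. Following Arthur, $\cl(M_0)$ and $\cf(M_0)$ are the sets of Levi and of parabolic subgroups containing $M_0$, and $\cp(L)$ is the set of parabolic subgroups with Levi factor $L$. For $Q=LU\in\cf(M_0)$ the Iwasawa decomposition gives the retraction $f_Q:\xx\to\xx^L$, $ulG(\co)\mapsto lL(\co)$. It maps $\xx_\gamma$ to $\xx_\gamma^L$. Hence $\xx_\gamma^{M_0}\neq\emptyset$, and after a further conjugation $\gamma\in\lie(M_0)(\co)$.

Let $\Lambda_L$ be the quotient of $X_*(A)$ by the coroot lattice of $L$. The fibers $\xx^{L,\nu}$ of $\nu_L:\xx^L\to\Lambda_L$ are the connected components of $\xx^L$. We write $\xx^\nu$ for the component of $\xx$ containing $\xx^{L,\nu}$. Put
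$$
\ka=\Lambda_{M_0}\otimes\br,\qquad\Lambda^L=\ker(\Lambda_{M_0}\to\Lambda_L),\qquad\ka^L=\Lambda^L\otimes\br .
$$
Simple coroots of a Levi subgroup are part of a system of simple coroots of $G$. So $\Lambda^G$ and $\ker(\Lambda_L\to\Lambda_G)$ are torsion free, and $\Lambda^G\cap\ka^L=\Lambda^L$.

For $P\in\cp(M_0)$ let $H_P(x)\in\ka$ be the image of $\nu_{M_0}(f_P(x))$. Then $\ec(x)$ is the convex hull of the $H_P(x)$. The analogous polytope $\ec^L(f_Q(x))$ for $L$ is the convex hull of those with $P\subset Q$. An element $\tau\in T(F)$ preserves $\xx_\gamma$ and adds $\nu_{M_0}(\tau)$ to every $H_P$. The map $\nu_{M_0}:T(F)\to\Lambda_{M_0}$ is surjective, since it is the Kottwitz surjection of $T(F)$ onto the Galois coinvariants of $X_*(T)$ followed by a quotient map \cite[\S7]{ko}. In particular every $\xx^\nu_\gamma$ is a translate of $\xx_\gamma^0$.

Roots are roots of $T$ over a separable closure of $F$. We write $\Phi(L)$ for the roots in $L$ and $\Phi_Q$ for those in the unipotent radical of $Q$. We put $v_\alpha=\val\alpha(\gamma)\ge 0$, where $\val\ep=1$, and we denote the image of a coroot $\alpha^\vee$ in $\ka$ by the same symbol. Both are constant on Galois orbits. For $Q\in\cp(L)$ we have $d_L=\sum_{\alpha\in\Phi_Q}v_\alpha$. A linear form $\chi$ on $\ka/\ka^L$ is \emph{$Q$-dominant} if $\chi(\alpha^\vee)\geq0$ for all $\alpha\in\Phi_Q$, and \emph{strictly} so if these inequalities are strict. Every linear form on $\ka$ is strictly dominant for exactly one $Q\in\cf(M_0)$.

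We use the categories $\mathrm{DM}_{\mathrm{cdh}}(S,\bz[1/p])$ of Cisinski and D\'eglise \cite{cd}, for noetherian $k$-schemes $S$ of finite dimension. They have the six operations, are oriented, and satisfy localization and absolute purity. Over a field, constructible objects are dualizable and have $\ell$-adic realizations. For a variety $V$ with structure map $f$, let $\mot^c(V)$ be the dual of $f_!\one$. It equals $\mot(V)$ if $V$ is projective. It satisfies the K\"unneth formula and ignores nilpotents. A closed subvariety $V'\subset V$ gives a triangle
$$
\mot^c(V')\to\mot^c(V)\to\mot^c(V\smallsetminus V').
$$
An irreducible $V$ of dimension $e$ has a fundamental class $\one\tw e\to\mot^c(V)$. It is compatible with restriction to open subsets and is an isomorphism for $V=\mathbf A^e$. The motive of an ind-projective variety is the homotopy colimit of those of its projective subvarieties.

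\section{The fundamental domain}

\subsection{Retractions in families}

Let $R$ be either a field containing $k$ or the ring $k[\![\pi]\!]$. Let $t_0=0,t_1,\dots,t_r$ be distinct elements of its maximal ideal, and put $w=\prod_j(\ep-t_j)$. For an $R$-algebra $B$ let $\widehat B$ be the $w$-adic completion of $B[\ep]$. Thus $\widehat R=R[\![\ep]\!]$.

The Beilinson--Drinfeld Grassmannian $\Gr_G$ classifies $G$-bundles on the affine line trivialized away from $w=0$. It is ind-projective over $R$, and it is the \'etale sheaf associated with $B\mapsto G(\widehat B[1/w])/G(\widehat B)$; see \cite[\S3]{hr}. If $R$ is a field, it is $\xx_R$. If $R=k[\![\pi]\!]$, its special fiber is $\xx$ and its generic fiber is the product of the affine Grassmannians at the points $t_j$. On this product $H_P$ and $\nu_G$ are defined by summing over the factors, and $\nu_G$ is then locally constant on $\Gr_G$. We say that $\delta\in\kg(R[\![\ep]\!])$ is \emph{integral} at $g$ if $\Ad(g^{-1})\delta\in\kg(\widehat B)$. This is a closed condition.

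Fix $Q=LU\in\cf(M_0)$. For a $Q$-dominant $\chi$ put $h_\chi(x)=\chi(H_P(x))$, for any $P\in\cp(M_0)$ contained in $Q$. The next lemma is standard.

\begin{lem}\label{semicont}
Let $\chi\in X^*(L)$ be $Q$-dominant. The sets $\{h_\chi\le c\}$ are closed in $\Gr_G$. If $\chi$ is strictly dominant, then $\Gr_Q\to\Gr_G$ identifies each level set of $h_\chi$, up to nilpotents, with an open and closed part of $\Gr_Q$.
\end{lem}

\begin{proof}
After replacing $\chi$ by a multiple, choose a representation $V$ of $G$ and a vector $v\ne0$ on which $Q$ acts by $\chi$. In the strict case we arrange that $v$ defines a closed immersion $G/Q\to\bp(V)$. Take a family of bundles over a base of finite type. For $n\gg0$, the vector $w^nv$ is a section of the associated vector bundle, and it does not vanish outside $w=0$. Its zero scheme is finite over the base, with fiber of length $n\deg w-h_\chi(x)$ at $x$. This gives the first assertion.

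If the base is reduced and $h_\chi$ is constant, the zero scheme is flat, hence a relative Cartier divisor. Dividing by its equation extends the line spanned by $v$ to a subbundle. In the strict case this extends the $Q$-reduction given by the trivialization. So we obtain an inverse to the map from $\Gr_Q$, on which $h_\chi$ is locally constant.
\end{proof}

By an \emph{affine bundle} of rank $d$ we mean a composite of torsors under vector bundles whose ranks add up to $d$. The following is a relative form of \cite[\S5]{kl} and \cite[\S3]{chen}.

\begin{lem}\label{attract}
Let $\delta\in\kl(R[\![\ep]\!])$. Suppose that $\det(\ad\delta\mid\ku)$ is a unit times $\prod_j(\ep-t_j)^{e_j}$. Let $\cy\subset\Gr_L$ be a closed subscheme of finite type on which $\delta$ is integral. Let $\ca_Q(\cy)\subset\Gr_Q$ be the closed locus of points over $\cy$ at which $\delta$ is integral. Then $\ca_Q(\cy)\to\cy$ is an affine bundle of rank $\sum_je_j$.
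\end{lem}

\begin{proof}
Choose a central cocharacter of $L$ with positive weights on $\ku$. Let $\ku_i$ be its weight spaces, and let $U_i\subset U$ be generated by the root groups of weight at least $i$. Then $U_i/U_{i+1}$ is central in $U/U_{i+1}$ and is $L$-equivariantly isomorphic to $\ku_i$.

\'Etale locally, a $B$-point of $\cy$ is given by some $l\in L(\widehat B[1/w])$ with $\delta'=\Ad(l^{-1})\delta\in\kl(\widehat B)$. Let $\ca_i\to\cy$ classify the points $u$ of $\Gr_{U/U_i}$ for which $\Ad(u^{-1})\delta'-\delta'$ is integral in weights less than $i$. Then $\ca_1=\cy$, and $\ca_i=\ca_Q(\cy)$ for large $i$.

Locally, lift a point of $\ca_i$ to a loop $u$ in $U/U_{i+1}$. The other lifts are $uv$ with $v\in\ku_i(\widehat B[1/w])/\ku_i(\widehat B)$. The condition in weight $i$ reads $[\delta',v]=c$, where $c$ depends only on $u$. The determinant of $\ad\delta'$ on $\ku_i$ equals that of $\ad\delta$, so it is a unit times a monic divisor of a power of $w$. Hence $\ad\delta'$ is surjective on $\ku_i(\widehat B[1/w])/\ku_i(\widehat B)$. Its kernel is isomorphic to $\ku_i(\widehat B)/[\delta',\ku_i(\widehat B)]$. This is a locally free $B$-module, compatible with base change, whose rank is the degree of that divisor. So $\ca_{i+1}\to\ca_i$ is a torsor under a vector bundle of this rank.
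\end{proof}

We call $\ca_Q(\cy)$ the \emph{$Q$-attracting set} of $\cy$.

\subsection{Truncated affine Springer fibers}

For $Q\in\cf(M_0)$ define the zonotope
$$
\Sigma_Q=\sum_{\alpha\in\Phi_Q}v_\alpha\,[-\alpha^\vee,0]\subset\ka^G .
$$
For $Q_0,Q\in\cp(L)$ put
\begin{equation}\label{tau}
\tau_{Q_0,Q}(\gamma)=\prod_{\alpha\in\Phi_{Q_0}\smallsetminus\Phi_Q}\alpha^\vee(\alpha(\gamma))^{-1},\qquad
b_{Q_0,Q}=-\sum_{\alpha\in\Phi_{Q_0}\smallsetminus\Phi_Q}v_\alpha\alpha^\vee .
\end{equation}
The product is Galois invariant. So it lies in $T(F)$ and comes from the simply connected cover of the derived group. Its image under $\nu_{M_0}$ is $b_{Q_0,Q}$, which therefore lies in $\Lambda^G$. We have $\Sigma_{Q_0}=b_{Q_0,Q}+\Sigma_Q$.

In the next lemma the lower bound is due to Arthur \cite{ar}, and the upper bound to Goresky, Kottwitz and MacPherson \cite{gkm3}. We include the proof to cover all characteristics. It does not use that $T$ is elliptic in $M_0$.

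\begin{lem}\label{gkm}
For $x\in\xx$ and $P,P'\in\cp(M_0)$ we can write
$$
H_P(x)-H_{P'}(x)=\sum_{\alpha\in\Phi_P\smallsetminus\Phi_{P'}}n_\alpha\alpha^\vee
$$
with $n_\alpha\ge0$, and with $n_\alpha\le v_\alpha$ if $x\in\xx_\gamma$. Consequently $\ec(x)\subset\ec^L(f_Q(x))+\Sigma_Q$ for $x\in\xx_\gamma$ and $Q=LU\in\cf(M_0)$.
\end{lem}

\begin{proof}
Pass to a finite Galois extension $F'$ splitting $T$, keeping $\val\ep=1$, and conjugate $T$ to $A$ inside $M_0(F')$. This adds the same vector to all the $H_P$. Choose Borel subgroups of $P$ and $P'$ containing $A$ and having the same intersection with $M_0$. A minimal gallery between them crosses each root of $\Phi_P\smallsetminus\Phi_{P'}$ once. So it suffices to treat two adjacent Borel subgroups $B,B'$, separated by $\alpha\in\Phi_B$.

Retract to the Levi subgroup with roots $\pm\alpha$ and translate by $A(F')$. Then $x$ is represented by an element $u_\alpha(c)$ of the root group. A computation in $\mathrm{SL}_2$ gives
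\begin{equation}\label{rankone}
H_B(x)-H_{B'}(x)=\max(0,-\val c)\,\alpha^\vee,\qquad x\in\xx_\gamma\iff\val c\ge-v_\alpha .
\end{equation}
This proves the first assertion. For the second, given $P'$, take $P=(P'\cap L)U$. Then $\Phi_P\smallsetminus\Phi_{P'}\subset\Phi_Q$, so $H_{P'}(x)\in H_P(x)+\Sigma_Q$.
\end{proof}

It follows that a $P$-dominant form $\chi$ has maximum $h_\chi(x)$ on $\ec(x)$. Such a form is a nonnegative combination of $P$-dominant characters. So by Lemma \ref{semicont}, for any compact convex $D\subset\ka$,
\begin{equation}\label{closed}
\{x\mid\ec(x)\subset D\}\ \text{ is closed in }\Gr_G .
\end{equation}
Put $\xx^\nu_\gamma(D)=\{x\in\xx_\gamma\cap\xx^\nu\mid\ec(x)\subset D\}$, and define $\xx_\gamma^{L,\nu}(D)$ likewise.

\begin{lem}\label{trunc}
Let $D\subset\ka$ be compact and convex.
\begin{enumerate}
\item $\xx_\gamma^\nu(D)$ is a projective variety.
\item Let $Q=LU\in\cf(M_0)$ and $\nu\in\Lambda_L$. Suppose that $D$ lies over $\nu$, that is, $D$ and $\nu$ have the same image in $\Lambda_L\otimes\br$. Put
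$$
Y=\xx^{L,\nu}_\gamma(D),\qquad S=\xx_\gamma\cap f_Q^{-1}(Y),\qquad W=\xx^\nu_\gamma(D+\Sigma_Q).
$$
If $\chi\in X^*(L)$ is strictly $Q$-dominant, then $h_\chi\le\chi(\nu)$ on $W$, with equality exactly on $S$. So $S$ is open in $W$, and it is an affine bundle of rank $d_L$ over $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{closed} we only need boundedness. Apply Lemma \ref{attract} to a Borel subgroup over a Galois splitting field $F'$ of $T$. It gives a bounded set $\mathcal C\subset G(F')$ such that every $g$ representing a point of $\xx_\gamma$ can be written $g=tc$ with $t\in T(F')$ and $c\in\mathcal C$. For $\sigma$ in the Galois group, $t^{-1}\sigma(t)=c\,\sigma(c)^{-1}$ stays bounded. So $\val t\in X_*(T)\otimes\br$ stays within bounded distance of the Galois invariants. These inject into $\ka$, because $T$ is elliptic in $M_0$. The image of $\val t$ in $\ka$ is $H_P(g)-H_P(c)$. Hence a bound on $H_P(g)$ bounds $t$, and so bounds $g$.

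(2) Lemma \ref{gkm} gives $S\subset W$. The maximum of $\chi$ on $D+\Sigma_Q$ is $\chi(\nu)$, and it is attained exactly on $D$. So if $x\in W$ and $h_\chi(x)=\chi(\nu)$, then $\ec^L(f_Q(x))\subset D$. In that case $\nu_L(f_Q(x))$ and $\nu$ have the same images in $\Lambda_L\otimes\br$ and in $\Lambda_G$. They are therefore equal, and $x\in S$. The rest follows from Lemmas \ref{semicont} and \ref{attract}.
\end{proof}

\subsection{Convex truncations}\label{domain}

Fix $P_0\in\cp(M_0)$ and put $Z=\Sigma_{P_0}$. It is the convex hull of the points $z_P=b_{P_0,P}\in\Lambda^G$. By the description of regular points in \cite{gkm3}, the variety $F_\gamma=\xx^0_\gamma(Z)$ is, up to translation, the fundamental domain of \cite{chen}. We take this as the definition in all characteristics. For a Levi subgroup $L$ we use $P_0\cap L$ and get a zonotope $Z^L\subset\ka^L$.

For $Q=LU$ let $Z^Q$ be the face of $Z$ spanned by the $z_P$ with $P\subset Q$. It is a $\Lambda^G$-translate of $Z^L$, and
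$$
Z=Z^Q+\Sigma_Q,\qquad Z^{Q'}=Z^Q+b_{Q,Q'}\quad(Q'\in\cp(L)).
$$
For $\omega\in\ka^G$ put
$$
Y(\omega,Q)=\{y\in\xx^L_\gamma\cap\xx^0\mid\ec^L(y)\subset Z^Q+\omega\},\qquad S(\omega,Q)=\xx_\gamma\cap f_Q^{-1}(Y(\omega,Q)).
$$
These are empty unless $\omega$ lies on an $L$-flat $\lambda+\ka^L$. In that case $Y(\omega,Q)$ lies in a single component of $\xx^L$, and a translation by $T(F)$ gives
\begin{equation}\label{levi}
Y(\omega,Q)\cong\xx^L_\gamma[\omega-\lambda].
\end{equation}
We are then in the situation of Lemma \ref{trunc}(2), with $D=Z^Q+\omega$ and $W=\xx_\gamma[\omega]$.

For $x\in\xx_\gamma^0$ let $\Pi(x)\subset\ka^G$ be the convex hull of the points $H_P(x)-z_P$, $P\in\cp(M_0)$.

\begin{lem}\label{pi}
Let $x\in\xx^0_\gamma$.
\begin{enumerate}
\item For closed convex $\Omega$, we have $x\in\xx_\gamma[\Omega]$ if and only if $\Pi(x)\cap\Omega\neq\emptyset$.
\item Let $\chi$ be strictly $Q$-dominant. Then $x\in S(\omega,Q)$ if and only if $\omega$ lies in the face of $\Pi(x)$ on which $\chi$ is minimal.
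\item $\Pi(x)$ is an intersection of half-spaces bounded by flats. Only finitely many distinct polytopes $\Pi(x)$ meet a given compact set.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{gkm},
\begin{equation}\label{negative}
(H_{P'}(x)-z_{P'})-(H_P(x)-z_P)=\sum_{\alpha\in\Phi_P\smallsetminus\Phi_{P'}}m_\alpha\alpha^\vee,\qquad0\le m_\alpha\le v_\alpha .
\end{equation}
So a $P$-dominant form is minimal on $\Pi(x)$ at $H_P(x)-z_P$. Hence for every linear form $\chi$,
$$
\min_{\Pi(x)}\chi=\max_{\ec(x)}\chi-\max_Z\chi .
$$
Thus $\ec(x)\subset Z+\Omega$ if and only if $\min_{\Pi(x)}\chi\le\sup_\Omega\chi$ for all $\chi$. By the separation theorem this means $\Pi(x)\cap\Omega\ne\emptyset$, which proves (1).

For (2), write $Q=LU$ and apply \eqref{negative} with $P=(P'\cap L)U$. The form $\chi$ is positive on the right side unless that side is zero. So the face in question is the convex hull of the $H_P(x)-z_P$ with $P\subset Q$. By the argument for (1), applied to $L$, it contains $\omega$ if and only if $\ec^L(f_Q(x))\subset Z^Q+\omega$.

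For (3), the function $\chi\mapsto\min_{\Pi(x)}\chi$ is linear on each dominant cone. So $\Pi(x)$ is cut out by the forms on $\ka^G$ spanning the rays of these cones. Each of them has kernel $\ka^L$ for a maximal proper Levi subgroup $L$, and attains its minimum at a point of $\Lambda^G$. Finally, $\Pi(x)$ has vertices in $\Lambda^G$, and its diameter is bounded by \eqref{negative}.
\end{proof}

\section{Lifting from Levi subgroups}

\subsection{Specialization}

Let $R=k[\![\pi]\!]$, with closed point $i:\spec k\to\spec R$ and generic point $j:\eta\to\spec R$. The special fiber of an $R$-scheme $\cv$ is denoted $\cv_k$. We need the following motivic form of the specialization map in homology.

\begin{lem}\label{special}
Let $N$ be a constructible motive over $k$, and let $f:\cv\to\spec R$ be separated and of finite type. There is a map
$$
\spe:\Hom(N_\eta,\mot^c(\cv_\eta))\longrightarrow\Hom(N,\mot^c(\cv_k)),
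$$
natural in $N$ and compatible with closed and open immersions. If $\cv$ is an affine bundle over $Y_R$ for a $k$-variety $Y$, then $\spe$ takes isomorphisms to isomorphisms.
\end{lem}

\begin{proof}
By localization and absolute purity, the unit and the class $\{\pi\}\in H^{1,1}(\eta)$ give an isomorphism $i^*j_*\one\cong\one\oplus\one(-1)[-1]$. Let $\rho:i^*j_*\one\to\one$ be the first projection. It is multiplicative, since $\{\pi\}^2=\{-1\}\{\pi\}$. For a motive $\mathcal G$ over $R$ consider
$$
\Hom(j^*\mathcal G,\one)=\Hom(\mathcal G,j_*\one)\longrightarrow\Hom(i^*\mathcal G,i^*j_*\one)\xrightarrow{\ \rho\ }\Hom(i^*\mathcal G,\one).
$$
This map is natural in $\mathcal G$ and respects tensor products. It sends $j^*\psi$ to $i^*\psi$ for every $\psi:\mathcal G\to\one$. We define $\spe$ by taking $\mathcal G=N_R\otimes f_!\one$ and using base change for $f_!$. The compatibilities follow from naturality in $\mathcal G$.

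If $\cv$ is an affine bundle over $Y_R$, homotopy invariance and the orientation show that $f_!\one$ is pulled back from a dualizable motive over $k$. For such motives, the pairing attached to a composite of two morphisms is the tensor product of the two pairings, precomposed with a coevaluation defined over $k$. The pairing attached to an identity is also defined over $k$. So $\spe$ preserves composites and identities, and hence isomorphisms.
\end{proof}

\subsection{The lifting map}

Let $L\in\cl(M_0)$, $Q_0\in\cp(L)$ and $\nu\in\Lambda_L$. Let $D\subset\ka$ be a compact convex set lying over $\nu$. For $Q\in\cp(L)$ put
$$
Y=\xx^{L,\nu}_\gamma(D),\qquad W=\xx_\gamma^\nu(D+\Sigma_{Q_0}),\qquad S_Q=\xx_\gamma\cap f_Q^{-1}\big(\tau_{Q_0,Q}(\gamma)Y\big).
$$
Since $D+\Sigma_{Q_0}=(D+b_{Q_0,Q})+\Sigma_Q$, each $S_Q$ is open in $W$ by Lemma \ref{trunc}.

\begin{prop}\label{lift}
There are morphisms $E:\mot(Y)\tw{d_L}\to\mot(W)$, compatible with inclusions $D\subset D'$, such that for every $Q\in\cp(L)$ the composite
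$$
\mot(Y)\tw{d_L}\xrightarrow{\ E\ }\mot(W)\longrightarrow\mot^c(S_Q)
$$
is an isomorphism.
\end{prop}

\begin{proof}
We use induction on the number of roots of $G$. If $L=G$ we take the identity. Assume $L\neq G$.

\emph{Step 1. The deformation.} Choose a coweight of the adjoint torus which vanishes on the roots of $L$ and takes the value $1$ on some root. A suitable fundamental coweight will do. Let $\gm$ act on $G$ through it. Replace $G,L,M_0,T$ by $G\rtimes\gm$, $L\times\gm$, $M_0\times\gm$, $T\times\gm$. This changes neither the roots nor the varieties in the statement.

Let $\zeta$ be the standard generator of $\lie\gm$. Let $G'$ be the centralizer of $\gm$ in characteristic zero, and the connected centralizer of $\mu_p\subset\gm$ otherwise. It is a connected reductive group which fixes $\zeta$ and has $L$ as a Levi subgroup. Its roots are those with $\alpha(\zeta)=0$, so it has fewer roots than $G$. Let
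$$
W',\qquad S'_Q,\qquad E':\mot(Y)\tw{d'}\to\mot(W')
$$
be the objects given by induction for $G'$ and its parabolic subgroups $Q_0\cap G'$ and $Q\cap G'$.

Put $\delta=\gamma+s\zeta$, with $s$ an indeterminate. For a Galois orbit $o$ of roots, the product
$$
\Delta_o=\prod_{\alpha\in o}\big(\alpha(\gamma)+s\,\alpha(\zeta)\big)
$$
lies in $k[\![s,\ep]\!]$. Its reduction modulo $s$ has order $\sum_{\alpha\in o}v_\alpha$. By Weierstrass preparation, $\Delta_o$ is a unit times a distinguished polynomial in $\ep$ of that degree. If $o\subset\Phi(G')$, this polynomial is a power of $\ep$. Otherwise it does not vanish at $\ep=0$, since $\Delta_o|_{\ep=0}$ is a polynomial in $s$ with leading coefficient $\prod_{\alpha\in o}\alpha(\zeta)\ne0$.

Let $R\cong k[\![\pi]\!]$ be a finite extension of $k[\![s]\!]$ over which all these polynomials split. Let $t_1,\dots,t_r$ be their distinct nonzero roots, put $t_0=0$, and form $\Gr_G$ over $R$. Lemma \ref{attract} applies to $\delta$ and to each $Q\in\cp(L)$. By Galois descent, formula \eqref{tau} defines an element $\tau_{Q_0,Q}(\delta)\in T(R[\![\ep]\!][1/w])$. It commutes with $\delta$ and reduces to $\tau_{Q_0,Q}(\gamma)$ modulo $\pi$.

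\emph{Step 2. The points $t_j$, $j\ge1$.} Let $k'$ be an algebraic closure of the fraction field of $R$, and put $\co_j=k'[\![\ep-t_j]\!]$. Taylor expansion embeds $R[\![\ep]\!]$ in $\co_j$ and makes $\ep$ a unit. So $\co_j$ is an $F$-algebra. As it is strictly henselian, we may extend this to an embedding of the separable closure of $F$.

In this way $T$ gives a split maximal torus of $M_0$ over $\co_j$, conjugate to $A$ under $M_0(\co_j)$. It has the same roots as $T$, with the same images of coroots in $\ka$, and its Lie algebra contains $\delta$. Let $v_{j,\alpha}$ be the valuation of $\alpha(\delta)$ in $\co_j$. Counting the zeros of $\Delta_o$ gives
\begin{equation}\label{count}
v_{j,\alpha}=0\ \text{ for }\alpha\in\Phi(G'),\qquad
\sum_{j\ge1}\sum_{\alpha\in o}v_{j,\alpha}=\sum_{\alpha\in o}v_\alpha\ \text{ for }o\not\subset\Phi(G').
\end{equation}

In the affine Springer fiber of $\delta$ at $t_j$, let $A_{Q,j}$ be the $Q$-attracting set of the point represented by $\tau_{Q_0,Q}(\delta)$. By Lemma \ref{attract} it is an affine space over $\eta$, of dimension $e_j=\sum_{\alpha\in\Phi_{Q_0}}v_{j,\alpha}$. Let $W_j$ be the closure of $A_{Q_0,j}$, which is the attracting set of the base point. By Lemma \ref{gkm} and \eqref{closed},
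\begin{equation}\label{local}
\ec(x)\subset\sum_{\alpha\in\Phi_{Q_0}}v_{j,\alpha}[-\alpha^\vee,0]\qquad\text{for }x\in W_j .
\end{equation}

We claim that $W_j$ is the closure of $A_{Q,j}$ for every $Q\in\cp(L)$. We check this over $k'$. For each Borel subgroup $B$ containing the split torus $T$, the Springer fiber is the disjoint union of the $B$-attracting sets of the points of $X_*(T)$. All of these are affine spaces of dimension $e_j$. So $W_j$ is the closure of one of them, say that of $\mu_B$.

Let $B'$ be adjacent to $B$ across $\alpha\in\Phi_B$. By Lemma \ref{attract}, the attracting set of $\mu_B$ maps onto the corresponding set for the Levi subgroup with roots $\pm\alpha$. Applying \eqref{rankone} to a general point gives $\mu_B-\mu_{B'}=v_{j,\alpha}\alpha^\vee$ in $X_*(T)$. Now take $B_0\subset Q_0$ and $B\subset Q$ with $B_0\cap L=B\cap L$. Then $\mu_{B_0}=0$, so $\mu_B$ is the point represented by $\tau_{Q_0,Q}(\delta)$. Its $B$-attracting set is $A_{Q,j}$, because $v_{j,\alpha}=0$ for $\alpha\in\Phi(L)$. This proves the claim.

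\emph{Step 3. The family.} Since $G'$ fixes $\zeta$, the variety $W'_\eta$ lies in the affine Springer fiber of $\delta$ at $t_0$. Let $\cw\subset\Gr_G$ be the closure of
$$
\cw_\eta=W'_\eta\times W_1\times\dots\times W_r .
$$
It is projective over $R$. By \eqref{count} and \eqref{local}, every point of $\cw_\eta$ satisfies $\ec(x)\subset D+\Sigma_{Q_0}$. By \eqref{closed} this persists on $\cw$, as do the integrality of $\delta$ and the value of $\nu_G$. Hence $\cw_k\subset W$ as sets.

Fix $Q\in\cp(L)$. Embed $Y_R$ in $\Gr_L$ by modifying the trivial bundle at $t_0$ only. Then $\delta$ is integral on $Y_R$, since $L$ fixes $\zeta$. Put
$$
\ca=\ca_Q\big(\tau_{Q_0,Q}(\delta)\,Y_R\big).
$$
By Lemma \ref{attract} this is an affine bundle over a scheme isomorphic to $Y_R$. In particular it is flat over $R$. Its special fiber is $S_Q$. We claim that
\begin{equation}\label{generic}
\ca_\eta=(S'_Q)_\eta\times A_{Q,1}\times\dots\times A_{Q,r}.
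\end{equation}
Only the factor at $t_0$ needs an argument. There $\alpha(\delta)$ is a unit for $\alpha\notin\Phi(G')$. So the part of $\tau_{Q_0,Q}(\delta)$ coming from these roots is killed by $\nu_{M_0}$, and it preserves $Y_\eta$. The factor at $t_0$ is therefore an affine bundle of rank $d'$ over the same base as $(S'_Q)_\eta$. It contains $(S'_Q)_\eta$ as a closed subset, and the latter is also an affine bundle of rank $d'$. So the two are equal.

Next we show that $\ca$ is open in $\cw$. Let $\chi\in X^*(L)$ be strictly $Q$-dominant. By Lemma \ref{semicont}, $\ca$ is a closed subset of a level set $\{h_\chi=c\}$. Likewise $A_{Q,j}$ is closed in a level set of $h_\chi$. As it is dense in $W_j$, it is exactly the locus where $h_\chi$ is maximal on $W_j$. Combining this with Lemma \ref{trunc}(2) for $G'$ and with \eqref{generic}, we see that $h_\chi\le c$ on $\cw_\eta$, with equality exactly on $\ca_\eta$.

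So $h_\chi\le c$ on $\cw$, and $\cw\cap\{h_\chi=c\}$ is open in $\cw$. This open set is the closure of its generic fiber $\ca_\eta$ in the level set. By flatness that closure is $\ca$.

\emph{Step 4. Specialization.} By \eqref{count}, $d_L=d'+\sum_je_j$. The tensor product of $E'$ with the fundamental classes of the $W_j$ is a morphism
$$
\varphi:\mot(Y)\tw{d_L}_\eta\longrightarrow\mot^c(\cw_\eta).
$$
Define $E$ to be $\spe(\varphi)$ followed by $\mot(\cw_k)\to\mot(W)$. For each $Q$, the restriction of $\varphi$ to $\ca_\eta$ is an isomorphism, by \eqref{generic} and the induction hypothesis. By Lemma \ref{special}, the restriction of $E$ to $\ca_k=S_Q$ is an isomorphism.

Finally, $\zeta$, $R$ and the $W_j$ do not depend on $D$. So an inclusion $D\subset D'$ gives a closed immersion between the families $\cw$. Compatibility with it follows from that of $E'$ and from the naturality of $\spe$.
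\end{proof}

\section{Arthur--Kottwitz reduction}

Let $\omega$ lie on an $L$-flat and let $Q\in\cp(L)$. Proposition \ref{lift}, with $Q_0=Q$ and $D=Z^Q+\omega$, gives a morphism
\begin{equation}\label{eomega}
E_{\omega,Q}:\mot(Y(\omega,Q))\tw{d_L}\longrightarrow\mot(\xx_\gamma[\omega]).
\end{equation}
Its restriction to $\mot^c(S(\omega,Q'))$ is an isomorphism for every $Q'\in\cp(L)$.

\begin{prop}\label{core}
The motives $\mot(\xx_\gamma[\xi])$, for $\xi$ generic, are all isomorphic.
\end{prop}

\begin{proof}
The flats of codimension one form a locally finite hyperplane arrangement, whose complement is the set of generic points. By Lemma \ref{pi}, $\xx_\gamma[\xi]$ depends only on the chamber of $\xi$. So it suffices to compare two adjacent chambers.

Let $\omega$ be a point of their common wall which lies on no other hyperplane. Let $\xi_+,\xi_-$ be points of the two chambers close to $\omega$. The wall is an $L$-flat, and $\cp(L)=\{Q_+,Q_-\}$. Choose the labels so that a strictly $Q_\pm$-dominant form is smaller at $\xi_\pm$ than at $\omega$.

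By Lemma \ref{pi}(3), a polytope $\Pi(x)$ containing $\xi_\pm$ contains $\omega$. It contains $\omega$ but not $\xi_\pm$ exactly when $\omega$ lies in the face on which that form is minimal. So $\xx_\gamma[\xi_\pm]$ is closed in $\xx_\gamma[\omega]$, with complement $S(\omega,Q_\pm)$. By the localization triangle, both $\mot(\xx_\gamma[\xi_+])$ and $\mot(\xx_\gamma[\xi_-])$ map isomorphically to the cone of $E_{\omega,Q_+}$.
\end{proof}

The reduction in \cite{chen} uses a fixed partition of $\ka^G$. We obtain strata of the same kind by letting a convex body grow. Call a compact convex set $\Omega\subset\ka^G$ with nonempty interior $\Omega^\circ$ \emph{round} if each boundary point lies on a unique supporting hyperplane, and this hyperplane meets $\Omega$ only in that point. For $\omega\in\partial\Omega$, let $\chi_\omega\neq0$ be a linear form on $\ka^G$ whose maximum on $\Omega$ is attained at $\omega$. Let $Q_\omega=L_\omega U_\omega\ne G$ be the parabolic subgroup for which $\chi_\omega$ is strictly dominant.

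We call the polytopes $\Pi(x)$ and the flats \emph{test sets}. They form a locally finite family of closed convex sets. By Lemma \ref{pi}, $\xx_\gamma[\Omega]$ depends only on which test sets meet $\Omega$. We define $\xx_\gamma[\Omega^\circ]$ by the condition $\Pi(x)\cap\Omega^\circ\neq\emptyset$. It equals $\xx_\gamma[\Omega'']$ for any large enough compact convex $\Omega''\subset\Omega^\circ$, so it is projective.

\begin{prop}\label{crossing}
Let $\Omega$ be round. The inclusion and the maps \eqref{eomega} give an isomorphism
$$
\mot(\xx_\gamma[\Omega^\circ])\oplus\bigoplus_{\omega\in\partial\Omega}\mot(Y(\omega,Q_\omega))\tw{d_{L_\omega}}\ \xrightarrow{\ \sim\ }\ \mot(\xx_\gamma[\Omega]).
$$
Only finitely many of the $Y(\omega,Q_\omega)$ are nonempty.
\end{prop}

\begin{proof}
Suppose that $\Pi(x)$ meets $\Omega$ but not $\Omega^\circ$. The intersection is a convex subset of $\partial\Omega$, hence a single point $\omega$. A hyperplane separating $\Pi(x)$ from $\Omega^\circ$ supports $\Omega$ at $\omega$. So $\chi_\omega$ is minimal on $\Pi(x)$ at $\omega$. Conversely, if $\omega$ lies in the face of $\Pi(x)$ where $\chi_\omega$ is minimal, then $\Pi(x)\cap\Omega=\{\omega\}$. By Lemma \ref{pi},
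$$
\xx_\gamma[\Omega]\smallsetminus\xx_\gamma[\Omega^\circ]=\bigsqcup_{\omega\in\partial\Omega}S(\omega,Q_\omega),\qquad
S(\omega,Q_\omega)=\xx_\gamma[\omega]\smallsetminus\xx_\gamma[\Omega^\circ],
$$
and finitely many terms are nonempty. The second equality shows that each term is closed in the union, hence also open in it. It also shows that $\xx_\gamma[\omega]$ meets no other term. So the composite
$$
\bigoplus_\omega\mot(Y(\omega,Q_\omega))\tw{d_{L_\omega}}\longrightarrow\mot(\xx_\gamma[\Omega])\longrightarrow\bigoplus_\omega\mot^c(S(\omega,Q_\omega))
$$
is diagonal, with isomorphisms on the diagonal. It splits the localization triangle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first assertion is Proposition \ref{core}, applied to $L$. For the second we use induction on $\dim\ka^G$, the case $\ka^G=0$ being trivial.

We first rewrite the summands in Proposition \ref{crossing}. Let $\Omega$ be round and let $\omega\in\partial\Omega$. An $L$-flat through $\omega$ misses $\Omega^\circ$ if and only if $\chi_\omega$ vanishes on $\ka^L$, that is, if and only if $L\subset L_\omega$. If $\omega$ lies on no $L_\omega$-flat, there are no such flats and $Y(\omega,Q_\omega)$ is empty.

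Otherwise write $\omega\in\lambda+\ka^{L_\omega}$ with $\lambda\in\Lambda^G$. Since $\Lambda^G\cap\ka^{L_\omega}=\Lambda^{L_\omega}$, subtracting $\lambda$ identifies these flats with the flats of the group $L_\omega$ through $\omega-\lambda$. Apply \eqref{levi} and the induction hypothesis to $L_\omega$ and the pair $\emptyset\subset\{\omega-\lambda\}$. The integers $d_L$ are additive along $L\subset L_\omega\subset G$. So the summand at $\omega$ is a direct sum with one copy of $\mot(C^L_\gamma)\tw{d_L}$ for each $L$-flat through $\omega$ which misses $\Omega^\circ$.

A flat which meets $\Omega$ but not $\Omega^\circ$ touches $\Omega$ at exactly one point. Hence the passage from $\Omega^\circ$ to $\Omega$ adds one copy of $\mot(C^L_\gamma)\tw{d_L}$ for each such $L$-flat, and nothing else.

Now let $\Omega\subset\Omega'$ be nonempty compact convex sets. Round bodies are dense among convex bodies \cite[\S2.7]{sch}. By local finiteness we can choose round bodies $\Omega_0\supset\Omega$ and $\Omega_1\supset\Omega'$, with $\Omega_0\subset\Omega_1^\circ$, which meet the same test sets as $\Omega$ and $\Omega'$ respectively. The Minkowski combinations $\Omega_u=(1-u)\Omega_0+u\Omega_1$, $0\le u\le1$, are round. They satisfy
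$$
\Omega_u^\circ=\bigcup_{u'<u}\Omega_{u'}\quad(u>0),\qquad\Omega_u=\bigcap_{u'>u}\Omega_{u'}\quad(u<1).
$$
So the collection of test sets meeting $\Omega_u$ changes at finitely many values of $u$. Each change is the passage from $\Omega_u^\circ$ to $\Omega_u$. Applying the preceding paragraphs at these values proves the theorem for $\Omega\subset\Omega'$.

Suppose next that $\Omega$ is empty and $\Omega'$ is compact and nonempty. Replace $\Omega'$ by $\Omega_1$, choose a generic point $\xi\in\Omega_1$, and apply the previous case to $\{\xi\}\subset\Omega_1$. The only flat through $\xi$ is $\ka^G$, and it accounts for the summand $\mot(\xx_\gamma[\xi])=\mot(C_\gamma)$.

Finally, if $\Omega'$ is unbounded, exhaust it by its intersections with large balls. The homotopy colimit of the resulting split monomorphisms is the required direct sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
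The first map is split by Theorem \ref{main2}, applied to $\{0\}\subset\ka^G$. Call the second map $\theta$. We show that it is split by induction on $\dim\ka^G$.

By the proof above, $\mot(\xx_\gamma^0)$ is the direct sum of $\mot(F_\gamma)$ and of motives $\mot(Y(\omega,Q))\tw{d_L}$ with $Q=LU\ne G$, embedded by $E_{\omega,Q}$. It suffices to lift each of these embeddings through $\theta$.

Let $\xx^{L,\nu}$ be the component containing $Y=Y(\omega,Q)$. The translates of $F_\gamma^L$ in it are the $Y(\lambda,Q)$ with $\lambda\in\Lambda^G\cap(\omega+\ka^L)$. By induction, $\mot(Y)\to\mot(\xx_\gamma^{L,\nu})$ factors through $\bigoplus_\lambda\mot(Y(\lambda,Q))$. Since $\mot(Y)$ is compact, finitely many $\lambda$ suffice, and the factorization already holds in $\mot(\xx^{L,\nu}_\gamma(D'))$ for some large $D'$. Compose it with the map $E$ attached to $D'$. As $E$ is compatible with inclusions, the embedding of $\mot(Y)\tw{d_L}$ factors through the sum of the maps $E_{\lambda,Q}$. The target of $E_{\lambda,Q}$ is $\mot(\xx_\gamma[\lambda])=\mot(\lambda F_\gamma)$, so this is the required lift.

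Now take $\ell$-adic realizations, and recall that every $\xx^\nu_\gamma$ is a translate of $\xx^0_\gamma$. Then $H_i(F_\gamma)$ is a direct summand of $H_i(\xx_\gamma)$. In turn, $H_i(\xx_\gamma)$ is a split quotient of the sum of the groups $H_i$ of the translates of $F_\gamma$. The injection and the surjection are induced by morphisms of varieties, so they are strictly compatible with weights. This gives (1) and (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{purity}]
The twist $\tw d$ preserves purity. So Theorem \ref{main2}, applied to $G$ and its Levi subgroups, gives the equivalence of (1)--(4).

Suppose that all $v_\alpha>0$ and that $\xx_\gamma[\Omega]$ is pure for one nonempty $\Omega$. By Theorem \ref{main2}, $C=\xx_\gamma[\xi]$ is pure for generic $\xi$. Given $L$, let $\gm$ act through a cocharacter with centralizer $L$. The fixed locus in $C$ is $C\cap\xx^L$. The equivariant cohomology $H^n_{\gm}(C,\bq_\ell)$ is pure by the Leray spectral sequence. For large $n$, the localization theorem identifies it with $\bigoplus_mH^{n-2m}(C\cap\xx^L,\bq_\ell)(-m)$. So $C\cap\xx^L$ is pure.

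The lattice $\Lambda^G$ has a basis consisting of images of simple coroots in $\Phi_{P_0}$. Since all $v_\alpha>0$, the vectors $-z_P$, for $P$ adjacent to $P_0$, are positive integer multiples of these basis vectors. The zonotope $Z$ contains the parallelepiped spanned by these $z_P$. So $Z+\xi$ contains a point $\lambda\in\Lambda^G$.

Write $Z=Z^L+Z'$ with $Z'$ a zonotope. Then
$$
(Z+\xi-\lambda)\cap\ka^L=Z^L+\Omega^L,\qquad\Omega^L=(Z'+\xi-\lambda)\cap\ka^L\neq\emptyset .
$$
So a translate of $\xx_\gamma^L[\Omega^L]$ is open and closed in $C\cap\xx^L$, and is pure. By Theorem \ref{main2} for $L$, the core $C^L_\gamma$ is pure. This proves (3).
\end{proof}

\section{Examples for $\gl_d$}

\begin{example}
Write $P(V)=\sum_i\dim H_i(V,\bq_\ell)\,q^{i/2}$ and $[n]=1+q+\dots+q^{n-1}$. For $\gl_2$ and a diagonal $\gamma$ of root valuation $n$, we have $P(F_\gamma)=[n+1]$ by \cite[\S5]{chen}. Theorem \ref{main2} gives $P(C_\gamma)=[n]$.

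For $\gl_3$ and a diagonal $\gamma$ with root valuations $n_1,n_1,n_2$, where $n_1\le n_2$, it then gives
$$
P(F_\gamma)=P(C_\gamma)+2q^{n_1+n_2}[n_1]+q^{2n_1}[n_2]+q^{2n_1+n_2}.
$$
Since $P(F_\gamma)$ is computed in \cite[\S6]{chen}, this determines the Betti numbers of every $\xx_\gamma[\Omega]$. For $n_1=n_2=1$ the identity reads
$$
1+q+4q^2+q^3=(1+q+q^2)+3q^2+q^3 .
$$
\end{example}

\begin{example}\label{sharp}
The injectivity in Theorem \ref{main2} does not extend to all positive orthogonal families. Let $G=\gl_4$, and let $\gamma\equiv0\bmod\ep$ be regular and diagonal. Let $D$ be the square with vertices $e_a+e_b$, where $a\in\{1,2\}$ and $b\in\{3,4\}$.

The sum of the first two coordinates is constant on $D$. So for a lattice $x$ with $\ec(x)\subset D$, the intersection with $F^2\oplus0$ and the projection to $F^2\oplus0$ have the same volume. Hence $x$ is a direct sum of two lattices of rank two, and the truncation by $D$ is $\bp^1\times\bp^1$.

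This surface lies in the Grassmannian of planes in $\co^4/\ep\co^4$, which is contained in $\xx_\gamma$. Its two rulings are homologous in that Grassmannian. So $H_2(\bp^1\times\bp^1)\to H_2(\xx_\gamma)$ is not injective.
\end{example}

\begin{thebibliography}{99}

\bibitem{ar} J.~Arthur, \emph{The characters of discrete series as orbital integrals}, Invent. Math. 32 (1976), 205--261.

\bibitem{bv} R.~Bezrukavnikov, Y.~Varshavsky, \emph{Semi-infinite orbits in affine flag varieties and homology of affine Springer fibers}, arXiv:2104.13213.

\bibitem{cl} P.-H.~Chaudouard, G.~Laumon, \emph{Sur l'homologie des fibres de Springer affines tronqu\'ees}, Duke Math. J. 145 (2008), 443--535.

\bibitem{chen} Z.~Chen, \emph{On the fundamental domain of affine Springer fibers}, Math. Z. 286 (2017), 1323--1356; arXiv:1303.4630.

\bibitem{chen2} Z.~Chen, \emph{A decomposition theorem for the affine Springer fibers}, arXiv:2404.08225.

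\bibitem{cd} D.-C.~Cisinski, F.~D\'eglise, \emph{Integral mixed motives in equal characteristic}, Doc. Math., Extra Volume Merkurjev (2015), 145--194.

\bibitem{gkm1} M.~Goresky, R.~Kottwitz, R.~MacPherson, \emph{Homology of affine Springer fibers in the unramified case}, Duke Math. J. 121 (2004), 509--561.

\bibitem{gkm3} M.~Goresky, R.~Kottwitz, R.~MacPherson, \emph{Regular points in affine Springer fibers}, Michigan Math. J. 53 (2005), 97--107.

\bibitem{gkm2} M.~Goresky, R.~Kottwitz, R.~MacPherson, \emph{Purity of equivalued affine Springer fibers}, Represent. Theory 10 (2006), 130--146.

\bibitem{hr} T.~Haines, T.~Richarz, \emph{The test function conjecture for local models of Weil-restricted groups}, Compos. Math. 156 (2020), 1348--1404; arXiv:1805.07081.

\bibitem{hls} D.~Halpern-Leistner, S.~Sam, \emph{Combinatorial constructions of derived equivalences}, J. Amer. Math. Soc. 33 (2020), 735--773.

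\bibitem{kl} D.~Kazhdan, G.~Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. 62 (1988), 129--168.

\bibitem{ko} R.~Kottwitz, \emph{Isocrystals with additional structure II}, Compositio Math. 109 (1997), 255--339.

\bibitem{mo} D.~Maulik, A.~Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).

\bibitem{sch} R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second edition, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
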